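\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Hp}{\Hi_{\mathrm{p}}}
\newcommand{\Hac}{\Hi_{\mathrm{ac}}}
\newcommand{\Hads}{\Hi_{\mathrm{ads}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of a spectral decomposition]{A short proof of the spectral decomposition of some non-self-adjoint operators}
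\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+CWC$ be a non-self-adjoint operator with finitely many eigenvalues and finitely many spectral singularities, all of finite order. Faupin and Frantz identified the states that disappear under $e^{-itH}$, and the absolutely continuous subspace of $H$, in terms of generalized eigenvectors. We derive both results in a few lines from one Kato smoothness estimate, without a spectral resolution formula or boundary values of the resolvent. The identity $\Hac(H)=\Hp(H^*)^\perp$ turns out to need neither a conjugation nor a non-degeneracy condition. The finite order condition must hold for every direction of approach to the singularities and to infinity. The original proof uses this, but the printed hypothesis omits it, and we show by examples that both results are false without it.
\end{abstract}

\maketitle
\tableofcontents

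\section{Introduction}

This paper concerns the large-time behavior of solutions of the Schr\"odinger equation
\[
i\partial_t\varphi=H\varphi
\]
when $H$ is not self-adjoint. The standard example is the optical model of nuclear physics. There $H=-\Delta+V(x)$ with $V$ complex, and a solution tending to zero describes a neutron that is absorbed with certainty.

Faupin and Frantz \cite{FF} study an abstract class of such operators, $H=H_0+CWC$. Their main result describes the \emph{asymptotically disappearing states} and the \emph{absolutely continuous subspace}:
\begin{equation}\label{eq:main}
\Hads^\pm(H)=\Hp^\pm(H),\qquad \Hac(H)=\Hp(H^*)^\perp .
\end{equation}
Here $\Hp^\pm(H)$ is spanned by the generalized eigenvectors of $H$ with $\mp\im\lambda>0$, and $\Hp(H^*)$ by all generalized eigenvectors of $H^*$. For dissipative operators, the first identity answers a question of Davies \cite{Da} and is due to Faupin and Fr\"ohlich \cite{FaFr}.

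The proof in \cite{FF} constructs spectral projections, then a functional calculus, then a regularized functional calculus. A contour integration turns these into a spectral resolution formula for $r(H)$, where $r$ is a rational function vanishing at the spectral singularities. We use none of these constructions. We let $r$ vanish at the discrete eigenvalues too, and obtain from the Paley--Wiener theorem that
\begin{equation}\label{eq:intro}
\int_\R\|Ce^{-itH}r(H)u\|^2\dd t\le c\|u\|^2 .
\end{equation}
This estimate shows that disappearing states lie in the kernel of $r(H)$. The same estimate for $H^*$ shows that the range of $r(H)$ lies in $\Hac(H)$. What remains of \eqref{eq:main} is linear algebra. For completeness we also reprove the third theorem of \cite{FF}, which relates spectral singularities to resonant states.

One hypothesis of \cite{FF} needs a correction. As printed, it bounds the weighted resolvent only at points lying just above or below the essential spectrum. Under that hypothesis alone \emph{both identities in \eqref{eq:main} are false}, even for operators with no eigenvalues and no spectral singularities (Proposition \ref{prop:counter}). The proof in \cite{FF} also uses the bound in full neighborhoods of the singularities and of infinity. We state this as Hypothesis \ref{h3}(b) and add nothing else. Our theorems thus cover every case in which the original argument applies, including its applications to Schr\"odinger operators.

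The ingredients have the following origins. Transferring smoothness from $H_0$ to $H$ by the resolvent identity is Kato's idea \cite{Ka}. For large perturbations without spectral singularities it is carried out by Stepin \cite[Lemma 1]{St} and in \cite{FaFr}. The regularizing function comes from \cite{FaFr,FF}. The closest work in the presence of singularities is that of Frantz \cite{Fr}, who builds on \cite{FF} to control the regularized evolution and construct wave operators for it. We do not claim that estimates of the type \eqref{eq:intro} are new. Our point is that \eqref{eq:intro} can be proved first, with no spectral projections, and that it implies \eqref{eq:main} directly. All references to statements in \cite{FF} are to the arXiv version of March 2022.

\medskip
\emph{Notation.} Inner products are anti-linear in the first argument. We write $\Res_H(z)=(H-z)^{-1}$, $\Res_0(z)=(H_0-z)^{-1}$ and $\C^\pm=\{\pm\im z>0\}$. The constant $c$ may change from line to line.

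\section{Abstract setting}

\subsection{The model}

On a separable complex Hilbert space $\Hi$, let
\[
H=H_0+V,\qquad V=CWC .
\]
The operator $H_0\ge0$ is self-adjoint and $W$ is bounded. The operator $C\ge0$ is bounded, injective and relatively compact with respect to $H_0$. In particular $\Ran C$ is dense. By standard perturbation theory, $-iH$ generates a group with $\|e^{-itH}\|\le e^{\|V\||t|}$, and $\Res_H$ is meromorphic outside
\[
\Lambda:=\sigma_{\mathrm{ess}}(H)=\sigma_{\mathrm{ess}}(H_0),
\]
its poles being the discrete eigenvalues of $H$.

\subsection{Spectral subspaces}

Let $E_\lambda=\bigcup_k\Ker(H-\lambda)^k$. The span of all the $E_\lambda$ is denoted by $\Hp(H)$, and $\Hp(H^*)$ is defined in the same way. Keeping only the $\lambda$ with $\mp\im\lambda>0$ gives $\Hp^\pm(H)$, and keeping only the real $\lambda$ gives $\Hi_{\mathrm b}(H)$.

The space $\Hads^\pm(H)$ is the closure of the set of $u$ such that $\|e^{-itH}u\|\to0$ as $t\to\pm\infty$. The space $\Hac(H)$ is the closure of
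\[
\mathcal M(H)=\Big\{u\in\Hi:\ \exists c_u,\ \forall v\in\Hi,\ \int_\R|\langle e^{-itH}u,v\rangle|^2\dd t\le c_u\|v\|^2\Big\}.
\]

\subsection{Extension of the Hilbert space}

This subsection is needed only for Theorem \ref{thm:sing}. Let $\Hi_C=\Ran C$, with norm $\|C^{-1}\cdot\|$, and let $\Hi_C'$ be the completion of $\Hi$ for $\|C\cdot\|$. Then $C$ extends to a unitary map $C':\Hi_C'\to\Hi$, and $\Hi_C$ is paired with $\Hi_C'$ by $\langle Cw,\Psi\rangle=\langle w,C'\Psi\rangle$. Put
\[
\mathcal D_C=\{u\in\mathcal D(H_0)\cap\Hi_C:\ H_0u\in\Hi_C\}.
\]
When $\mathcal D_C$ is dense in $\Hi_C$, one extends $H$ to an operator $H'$ in $\Hi_C'$ by declaring that $H'\Psi=\Phi$ if $\langle H^*u,\Psi\rangle=\langle u,\Phi\rangle$ for all $u\in\mathcal D_C$.

\subsection{Spectral singularities and resonant states}

A point $\lambda\in\Lambda$ is \emph{outgoing/incoming regular} if $C\Res_H(\lambda\pm i\varepsilon)CW$ is defined for small $\varepsilon>0$ and converges in norm as $\varepsilon\to0^+$. Otherwise it is an \emph{outgoing/incoming spectral singularity}. A \emph{spectral singularity} is a singularity of either kind, and the other points of $\Lambda$ are \emph{regular}. Set
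\[
A(z)=\Id+C\Res_0(z)CW,\qquad z\in\rho(H_0).
\]
If the norm limits $C\Res_0(\lambda\pm i0^+)C$ exist, the space of \emph{outgoing/incoming resonant states} is
\[
\Hi_C'^{\pm}(\lambda)=\Ker\big(\Id+\Res_0(\lambda\pm i0^+)CWC'\big)=\{\Psi\in\Hi_C':\ A(\lambda\pm i0^+)C'\Psi=0\}.
\]

\section{Assumptions and main results}

\subsection{Hypotheses}

Hypotheses and theorems are numbered as in \cite{FF}.

\begin{assumption}[Limiting absorption principle]\label{h1}
$\sup_{z\in\C\setminus\R}\|C\Res_0(z)C\|<\infty$.
\end{assumption}

By Kato's theorem (\cite{Ka}, or \cite[Theorem XIII.25 and its corollary]{RS}), this implies
\begin{equation}\label{eq:kato}
\sup_{\varepsilon>0}\int_\R\|C\Res_0(\lambda\pm i\varepsilon)u\|^2\dd\lambda\le c\|u\|^2,\qquad u\in\Hi .
\end{equation}
As $C$ is injective, \eqref{eq:kato} rules out eigenvalues of $H_0$, so that $\Lambda=\sigma(H_0)$.

\begin{assumption}[Eigenvalues]\label{h2}
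$\dim\Hp(H)<\infty$.
\end{assumption}

\begin{assumption}[Singularities of finite order]\label{h3}
The spectral singularities form a finite set $\{\lambda_1,\dots,\lambda_n\}$. For some integers $\nu_1,\dots,\nu_n,\nu\ge0$ and some $c,\varepsilon_0>0$, the inequality
\begin{equation}\label{eq:order}
\Big(\prod_{j=1}^n|z-\lambda_j|^{\nu_j}\Big)\|C\Res_H(z)CW\|\le c(1+|z|)^{\nu}
\end{equation}
holds
\begin{enumerate}[label=\textup{(\alph*)}]
\item when $\re z\in\Lambda$ and $0<|\im z|<\varepsilon_0$;
\item when $z$ is non-real and sufficiently close to one of $\lambda_1,\dots,\lambda_n,\infty$.
\end{enumerate}
\end{assumption}

Part (a) is the hypothesis printed in \cite{FF}. Part (b) enters in \cite[Section 5.3]{FF}, in the proof of the resolution formula. There the regularized calculus, which requires \eqref{eq:order}, is applied on intervals extending beyond $\Lambda$, one of them a half-line. Moreover $\Res_H(z)$ is taken to be bounded for large $|z|$ with $|\im z|\ge\varepsilon_0$. These two properties imply (b). At the finite points $\lambda_j$, condition (b) is the definition of finite order adopted later in \cite{Fr}.

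\begin{assumption}[Conjugation]\label{h4}
There is an anti-unitary involution $J$ which commutes with $H_0$ and $C$ and satisfies $JW=W^*J$. The symmetric bilinear form $\beta(u,v)=\langle Ju,v\rangle$ is non-degenerate on $E_\lambda$ for each eigenvalue $\lambda\in\Lambda$.
\end{assumption}

Under Hypotheses \ref{h2} and \ref{h4}, put $\Pi_{\mathrm p}(H)=\sum_\lambda\Pi_\lambda$. For a discrete eigenvalue, $\Pi_\lambda$ is the Riesz projection. For an eigenvalue in $\Lambda$, it is $\sum_k\beta(\varphi_k,\cdot)\varphi_k$, where $(\varphi_k)$ is a $\beta$-orthonormal basis of $E_\lambda$.

\begin{assumption}\label{h5}
$\mathcal D_C$ is dense in $\Hi_C$.
\end{assumption}

\subsection{Main results}

\begin{theorem}\label{thm:sing}
Assume Hypothesis \ref{h5}, and let $\lambda\in\Lambda$ be a point where the norm limits $C\Res_0(\lambda\pm i0^+)C$ exist. Then $\lambda$ is an outgoing/incoming spectral singularity if and only if $H'\Psi=\lambda\Psi$ for some non-zero $\Psi\in\Hi_C'^{\pm}(\lambda)$.
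\end{theorem}

The next two theorems form the spectral decomposition.

\begin{theorem}\label{thm:ads}
Under Hypotheses \ref{h1}--\ref{h3}, $\Hads^\pm(H)=\Hp^\pm(H)$.
\end{theorem}

\begin{theorem}\label{thm:ac}
Under Hypotheses \ref{h1}--\ref{h3}, $\Hac(H)=\Hp(H^*)^\perp$. If Hypothesis \ref{h4} also holds, this space equals $\Ran(\Id-\Pi_{\mathrm p}(H))$, and there is a $\beta$-orthogonal direct sum decomposition
\begin{equation}\label{eq:sum}
\Hi=\Hac(H)\oplus\Hads^+(H)\oplus\Hads^-(H)\oplus\Hi_{\mathrm b}(H).
\end{equation}
\end{theorem}

The first assertion of Theorem \ref{thm:ac} goes beyond \cite{FF}, where it is not expected to hold when $\beta$ degenerates on some $E_\lambda$.

Condition (b) cannot be dropped, either at infinity or at the $\lambda_j$.

\begin{proposition}\label{prop:counter}
There are operators $H$ satisfying Hypotheses \ref{h1}, \ref{h2}, \ref{h3}\textup{(a)} and \ref{h4}, with all exponents in \eqref{eq:order} equal to zero, such that
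\[
\Hp(H)=\Hp(H^*)=\{0\},\qquad \Hads^+(H)\ne\{0\},\qquad \Hac(H)\ne\Hi .
\]
One can require in addition either that \textup{(I)} $H$ has no spectral singularity, or that \textup{(II)} $H$ is bounded, so that \textup{(b)} holds at infinity.
\end{proposition}

\subsection{Application to Schr\"odinger operators}

In \cite[Section 3.3]{FF}, the identities \eqref{eq:main} are applied to $H=-\Delta+V(x)$ on $L^2(\R^3)$, with $V$ bounded and compactly supported. Condition (b) is automatic in that case. Take $C=\langle x\rangle^{-s}$ with $s>1$. Then $\|C\Res_0(z)C\|\to0$ as $|z|\to\infty$ \cite{Ag}, which gives (b) at infinity by \eqref{eq:BS} below. Next,
\[
C\Res_H(z)CW=C\Res_0(z)C\,\big(W-WC\Res_H(z)CW\big).
\]
Since $W=\langle x\rangle^{2s}V$ has compact support, $k\mapsto WC\Res_H(k^2)CW$ continues meromorphically from $\C^+$ to $\C$ \cite[Chapter 3]{DZ}. This gives (b) at each $\lambda_j$.

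\subsection{Organisation of the paper and ingredients of the proof}

Section \ref{sec:sing} proves Theorem \ref{thm:sing} and turns Hypothesis \ref{h3} into a single global bound. Section \ref{sec:main} proves \eqref{eq:intro} and then Theorems \ref{thm:ads} and \ref{thm:ac}. The appendix proves Proposition \ref{prop:counter} and is not used elsewhere.

Besides \eqref{eq:kato}, we use two classical theorems.

\emph{Paley--Wiener} \cite[Section 1.8]{ABHN}. Let $H^2(\C^+;\Hi)$ be the space of holomorphic $f:\C^+\to\Hi$ with $\|f\|_{H^2}^2:=\sup_{\varepsilon>0}\int_\R\|f(\lambda+i\varepsilon)\|^2\dd\lambda<\infty$. Each such $f$ can be written $f(z)=\int_0^\infty e^{itz}g(t)\dd t$ with $2\pi\|g\|^2_{L^2}=\|f\|^2_{H^2}$.

\emph{Lindel\"of.} Consider a bounded holomorphic function, with values in a Banach space, on a disc slit along a radius. If it has a limit at the center along another radius, then it has that limit uniformly in every closed sector avoiding the slit. This is Vitali's theorem \cite[Appendix A]{ABHN} applied to the dilates of the function.

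\section{Spectral singularities}\label{sec:sing}

\subsection{The Birman--Schwinger identities}

Let $z\in\rho(H_0)$. We have $H-z=(\Id+CW\cdot C\Res_0(z))(H_0-z)$, and $\Id+XY$ is invertible exactly when $\Id+YX$ is. So $z\in\rho(H)$ if and only if $A(z)$ is invertible. In that case the resolvent identity reads $A(z)C\Res_H(z)=C\Res_0(z)$, whence
\begin{equation}\label{eq:BS}
C\Res_H(z)=A(z)^{-1}C\Res_0(z),\qquad A(z)^{-1}=\Id-C\Res_H(z)CW .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sing}}

Let $A_\pm=A(\lambda\pm i0^+)$. The first step is as in \cite{FF}. By \eqref{eq:BS}, $\lambda$ is outgoing/incoming regular if and only if $A(\lambda\pm i\varepsilon)^{-1}$ exists for small $\varepsilon$ and converges, that is, if and only if $A_\pm$ is invertible. Since $A_\pm-\Id$ is compact, this is equivalent to $\Hi_C'^\pm(\lambda)=\{0\}$.

It remains to see that each $\Psi\in\Hi_C'^\pm(\lambda)$ satisfies $H'\Psi=\lambda\Psi$. Given $u\in\mathcal D_C$, write $u=Cw$ and $(H_0-\lambda)u=Cg$. Then
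\[
C\Res_0(\lambda\mp i\varepsilon)Cg=Cu\mp i\varepsilon\,C\Res_0(\lambda\mp i\varepsilon)Cw\longrightarrow Cu .
\]
Thus $A_\pm^*g=g+W^*Cu$, so $(H^*-\lambda)u=CA_\pm^*g$. Consequently $\langle(H^*-\lambda)u,\Psi\rangle=\langle g,A_\pm C'\Psi\rangle=0$. \qed

\subsection{A global resolvent bound}

\begin{lemma}\label{lm:global}
Under Hypotheses \ref{h1}--\ref{h3}, there are a polynomial $p\ne0$ and an integer $N\ge\deg p$ such that
\begin{equation}\label{eq:global}
|p(z)|\,\|C\Res_H(z)C\|\le c(1+|z|)^N,\qquad z\in\rho(H)\setminus\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the product of $\prod_j(z-\lambda_j)^{\nu_j}$ and a polynomial that cancels the finitely many poles of $\Res_H$. By \eqref{eq:BS}, $F=pA^{-1}$ extends holomorphically to $\C\setminus\Lambda$, and $p\,C\Res_HC=F\,C\Res_0C$. So it suffices to bound $F$ polynomially. Fix $L$ such that (b) applies for $|z|\ge L-1$, and let $\delta=\varepsilon_0/2$. By (b) and continuity, we only have to bound $F$ on
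\[
S=\{z:\ |\re z|\le L,\ 0<|\im z|\le\delta\}.
\]
If \eqref{eq:order} is assumed for $\re z$ in a neighborhood of $\Lambda$, as in the argument of \cite{FF}, we are done. The rest of the proof shows that our weaker assumption suffices.

Let $\Lambda_L=(\Lambda\cap[-L,L])\cup\{\pm L\}$. By (a), (b) and continuity, there is an $M$ with $\|F(z)\|\le M$ for all $z\in S$ such that $\re z\in\Lambda_L$ or $|\im z|=\delta$. Let $(a,b)$ be a component of $[-L,L]\setminus\Lambda_L$. Then $\|F\|\le M$ on the boundary of the rectangle $(a,b)+i(-\delta,\delta)$, except at $a$ and $b$. The maximum principle for bounded functions tolerates finitely many exceptional boundary points. It gives $\|F\|\le M$ in the rectangle, and hence the lemma, provided that $F$ is bounded in the rectangle near $a$ and $b$.

At an endpoint equal to $\pm L$ or to some $\lambda_j$, this follows from (b). Any other endpoint $\lambda$ is a regular point of $\Lambda$, so $A(\lambda+i\varepsilon)^{-1}$ converges. The function $A$ is bounded on $\C\setminus\Lambda$, and
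\[
A(z)-A(z')=A(z)\big(A(z')^{-1}-A(z)^{-1}\big)A(z').
\]
Hence $A(\lambda+i\varepsilon)$ converges too, and its limit is invertible. Apply Lindel\"of's theorem in a small disc centered at $\lambda$, slit on the side opposite to $(a,b)$. It shows that $A(z)$ has the same limit as $z\to\lambda$ in the rectangle. So $A^{-1}$ and $F$ are bounded there near $\lambda$.
\end{proof}

\section{Smoothness estimate and spectral subspaces}\label{sec:main}

Hypotheses \ref{h1}--\ref{h3} are in force in this section. With $p$ and $N$ from Lemma \ref{lm:global}, and any $z_0\in\rho(H)$, set
\[
r(z)=p(z)(z-z_0)^{-N},\qquad r(H)=p(H)\Res_H(z_0)^N .
\]
The operator $r(H)$ is a polynomial in $\Res_H(z_0)$, so it is bounded and commutes with $e^{-itH}$. Its adjoint is $\bar p(H^*)\Res_{H^*}(\bar z_0)^N$, where $\bar p(z)=\overline{p(\bar z)}$. Moreover,
\begin{equation}\label{eq:ker}
\Ker r(H)\subset\Hp(H),\qquad \Ker r(H)^*\subset\Hp(H^*).
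\end{equation}
Indeed, if $r(H)u=0$, then $w=\Res_H(z_0)^Nu$ is annihilated by $p(H)$. So $w$ is a sum of generalized eigenvectors, and so is $u=(H-z_0)^Nw$. The same argument applies to $H^*$.

\subsection{The smoothness estimate}

\begin{proposition}\label{prop:smooth}
For all $u\in\Hi$,
\begin{equation}\label{eq:smooth}
\int_\R\|Ce^{-itH}r(H)u\|^2\dd t\le c\|u\|^2,\qquad
\int_\R\|Ce^{itH^*}r(H)^*u\|^2\dd t\le c\|u\|^2 .
\end{equation}
In addition,
\begin{equation}\label{eq:bounded}
\sup_{t\in\R}\|e^{-itH}r(H)\|<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Consider the first integral over $t\ge0$. Changing $z_0$ multiplies $r(H)$ on the right by a bounded invertible operator, so we may assume $\im z_0<0$. Iterating the first resolvent identity gives
\[
\Res_H(z)\Res_H(z_0)^k=(z-z_0)^{-k}\Res_H(z)-\sum_{j=1}^k(z-z_0)^{-j}\Res_H(z_0)^{k+1-j}.
\]
Now $r(z)$ is a linear combination of the $(z-z_0)^{-k}$, $0\le k\le N$. Using \eqref{eq:BS}, we find bounded operators $B_j$, independent of $z$, such that
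\begin{equation}\label{eq:key}
C\Res_H(z)r(H)u=r(z)\big(\Id-C\Res_H(z)CW\big)\,C\Res_0(z)u+\sum_{j=1}^N(z-z_0)^{-j}B_ju .
\end{equation}
By \eqref{eq:global}, the factor $r(z)(\Id-C\Res_H(z)CW)$ is bounded on $\C^+\cap\rho(H)$. It therefore extends to a bounded holomorphic function on $\C^+$. By \eqref{eq:kato}, the right side of \eqref{eq:key} then lies in $H^2(\C^+;\Hi)$, with norm at most $c\|u\|$. By the Paley--Wiener theorem it equals $\int_0^\infty e^{itz}g(t)\dd t$ with $\|g\|_{L^2}\le c\|u\|$. For $\im z>\|V\|$, the left side equals
\[
i\int_0^\infty e^{itz}\,Ce^{-itH}r(H)u\dd t .
\]
Uniqueness of the Laplace transform gives $g(t)=iCe^{-itH}r(H)u$ for a.e.\ $t\ge0$, which is the required bound. For $t\le0$, exchange the two half-planes.

Taking adjoints shows that \eqref{eq:global} holds for $H^*=H_0+CW^*C$ and $\bar p$. So the second estimate in \eqref{eq:smooth} is the first one applied to $H^*$.

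Finally, let $u\in\mathcal D(H)$ and $\psi(t)=e^{-itH}r(H)u$. Then
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|\psi\|^2\Big|=2\,|\im\langle C\psi,WC\psi\rangle|\le2\|W\|\,\|C\psi\|^2 .
\]
Integrating and using \eqref{eq:smooth} gives $\|\psi(t)\|\le c\|u\|$, and \eqref{eq:bounded} follows by density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ads}}

Let $e^{-itH}u\to0$ as $t\to\pm\infty$. By \eqref{eq:bounded},
\[
\|r(H)u\|=\|e^{itH}r(H)\,e^{-itH}u\|\le c\|e^{-itH}u\|\longrightarrow0 .
\]
Hence $u\in\Hp(H)$ by \eqref{eq:ker}.

Now take any $u=\sum_\lambda u_\lambda$ in the finite-dimensional space $\Hp(H)=\bigoplus_\lambda E_\lambda$. The component of $e^{-itH}u$ in $E_\lambda$ is $e^{-it\lambda}P_\lambda(t)$, where $P_\lambda$ is a polynomial with $P_\lambda(0)=u_\lambda$. It tends to zero as $t\to\pm\infty$ if and only if $u_\lambda=0$ or $\mp\im\lambda>0$. So the set of disappearing states is exactly $\Hp^\pm(H)$, which is closed. \qed

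\subsection{Proof of Theorem \ref{thm:ac}}

For $v,w\in\Hi$ we have
\[
|\langle e^{-itH}r(H)Cw,v\rangle|\le\|w\|\,\|Ce^{itH^*}r(H)^*v\|,
\]
so $r(H)Cw\in\mathcal M(H)$ by \eqref{eq:smooth}. Since $\Ran C$ is dense, \eqref{eq:ker} yields
\[
\Hac(H)\supset\overline{\Ran r(H)}=(\Ker r(H)^*)^\perp\supset\Hp(H^*)^\perp .
\]
Conversely, let $u\in\mathcal M(H)$ and $(H^*-\mu)^kv=0$. Then $\langle e^{-itH}u,v\rangle=e^{it\mu}P(t)$, where $P$ is a polynomial with $P(0)=\langle u,v\rangle$. Such a function lies in $L^2(\R)$ only if $P=0$. Hence $\Hac(H)\subset\Hp(H^*)^\perp$, and the first assertion is proved.

Assume now Hypothesis \ref{h4}. From $JH=H^*J$ we get $J\Hp(H)=\Hp(H^*)$ and $\beta(Hu,v)=\beta(u,Hv)$. Thus distinct spaces $E_\lambda$ are $\beta$-orthogonal. Each $\Pi_\lambda$ is a $\beta$-symmetric projection onto $E_\lambda$, either by its definition or because $\Res_H(z)$ is $\beta$-symmetric. As $\beta$ is non-degenerate on $\Hi$, the kernel of a $\beta$-symmetric projection is the $\beta$-orthogonal complement of its range. It follows that $\Pi_\lambda\Pi_\mu=0$ for $\lambda\ne\mu$, and that $\Pi_{\mathrm p}(H)$ is a projection onto $\Hp(H)$ with kernel $(J\Hp(H))^\perp=\Hac(H)$. Together with Theorem \ref{thm:ads}, this gives \eqref{eq:sum}. \qed

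\appendix

\section{Proof of Proposition \ref{prop:counter}}

We construct an operator $Q$ with a decaying evolution and no spectrum outside $\{0\}$, and make it a direct summand of $H$. Both choices of $Q$ are variants of the Riemann--Liouville fractional integral, of imaginary order in case (I); see \cite{Ko} and \cite[Section 23.16]{HP}.

\subsection{Truncated multipliers}

Let $\K=L^2(0,1)\subset L^2(\R)$. For $f\in L^\infty(\R)$, let $T_f$ be the compression to $\K$ of the Fourier multiplier $f(-i\partial_x)$. Then $\|T_f\|\le\|f\|_\infty$, and bounded pointwise convergence of symbols implies strong convergence. With $J_0u(x)=\overline{u(1-x)}$ we have $J_0T_fJ_0=T_{\bar f}=T_f^*$.

Multipliers with symbols in $H^\infty(\C^-)$ preserve $L^2(0,\infty)$ and $L^2(1,\infty)$, so $T_fT_g=T_{fg}$ for such symbols. We claim that
\begin{equation}\label{eq:volterra}
f\in H^\infty(\C^-),\ \lim_{\xi\to\pm\infty}f(\xi)=0\quad\Longrightarrow\quad T_f\text{ is compact and }\sigma(T_f)=\{0\}.
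\end{equation}
Truncating $f$ shows that $T_f$ is a norm limit of Hilbert--Schmidt operators. For $\mu\neq0$, the space $\Ker(T_f-\mu)$ is thus finite-dimensional. It is invariant under the continuous semigroup of shifts $T_{e^{-ia\xi}}$, $a\ge0$, which vanishes at $a=1$. A continuous semigroup in finite dimension consists of invertible maps, so $\Ker(T_f-\mu)=\{0\}$.

\subsection{The operator $Q$}

\emph{Case} (I). Let $\phi(\xi)=\log(1+i\xi)-3i$. On the closure of $\C^-$ we have $\re\phi\ge0$ and $-5\le\im\phi\le-1$. Hence $e^{-itQ}:=T_{e^{-it\phi}}$ defines a strongly continuous group, of norm at most $e^{5|t|}$. Its Laplace transform gives $(Q-z)^{-1}=T_{1/(\phi-z)}$ for $\im z>-1$. By \eqref{eq:volterra}, $Q^{-1}$ is compact and $\sigma(Q)=\emptyset$.

Differentiating the bound on the group at $t=0$ gives $|\im\langle u,Qu\rangle|\le5\|u\|^2$. So $Q=B+iK$ with $K$ bounded and self-adjoint and $B$ symmetric. Since $-iB$ also generates a group, $B$ is self-adjoint. It has compact resolvent, and $B\ge0$ because $\re Q^{-1}=T_{\re(1/\phi)}\ge0$. Put $D=\Id$.

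\emph{Case} (II). Let $\phi(\xi)=e^{-3\pi i/4}(1+i\xi)^{-1/4}$. Then $|\arg\phi+3\pi/4|\le\pi/8$, so $\im\phi<0$ and $|\phi|\le-3\re\phi$. Let $Q=T_\phi$, so that $e^{-itQ}=T_{e^{-it\phi}}$. By \eqref{eq:volterra}, $Q$ is compact and $\sigma(Q)=\{0\}$. The operator $B=-\re Q=T_{-\re\phi}$ is compact, positive and injective. Hence $Q$ and $Q^*$ are injective.

Put $D=B^{1/2}$. The Cauchy--Schwarz inequality gives $|\langle u,Qv\rangle|\le3\|Du\|\|Dv\|$, so $Q=DXD$ with $X$ bounded. If $\re z\ge0$, $z\ne0$ and $v=(Q-z)^{-1}Du$, then
\[
\|Dv\|^2\le-\re\langle v,(Q-z)v\rangle\le\|Dv\|\|u\| .
\]

\emph{In both cases}, $\sigma(Q)\subset\{0\}$, and neither $Q$ nor $Q^*$ has an eigenvalue. We have $J_0QJ_0=Q^*$, so $J_0$ commutes with $B$. Since $\im\phi<0$, $e^{-itQ}\to0$ strongly as $t\to+\infty$. Finally,
\begin{equation}\label{eq:Qbound}
\|D(Q-z)^{-1}D\|\le2\qquad\text{for }\re z\ge0,\ 0<|\im z|<\tfrac12 .
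\end{equation}

\subsection{The operators $H_0$ and $C$}

On $\ell^2=\ell^2(\{0,1,\dots\})$, let $(hx)_n=2x_n-x_{n-1}-x_{n+1}$ with $x_{-1}=0$, and let $(\kappa x)_n=2^{-n}x_n$. Then $0\le h\le4$. For $z=2-\zeta-\zeta^{-1}$ with $0<|\zeta|<1$, the matrix of $G(z)=\kappa(h-z)^{-1}\kappa$ is
\[
G(z)_{mn}=2^{-m-n}\sum_{k=0}^{\min(m,n)}\zeta^{|m-n|+2k+1}.
\]
So $G$ extends norm-continuously to the closure of each half-plane $\C^\pm$ and tends to $0$ at infinity. On $\Hi=\K\otimes\ell^2$, define $C=D\otimes\kappa$ and
\[
\text{(I)}\quad H_0=B\otimes\Id+\Id\otimes h,\qquad\qquad\text{(II)}\quad H_0=B\otimes h .
\]
Then $H_0\ge0$, and $C$ is positive and injective. Diagonalize $B$. Its eigenvalues satisfy $b_k\to\infty$ in case (I) and $0<b_k\to0$ in case (II). The operator $C(H_0+1)^{-1}$ is a direct sum of compact operators whose norms tend to zero, so it is compact. Furthermore,
\[
\text{(I)}\quad C\Res_0(z)C=\bigoplus_kG(z-b_k),\qquad\qquad\text{(II)}\quad C\Res_0(z)C=\bigoplus_kG(z/b_k).
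\]
This proves Hypothesis \ref{h1}. Since $G$ vanishes at infinity, the norm limits $C\Res_0(\lambda\pm i0^+)C$ exist for all real $\lambda$ in case (I), and for all real $\lambda\ne0$ in case (II).

\subsection{The operator $H$}

Separate the site $n=0$ and relabel the other sites. This identifies $\Hi$ with $\K\oplus\Hi$, and $C$ with $D\oplus\frac12C$. In this decomposition, set
\[
H=Q\oplus H_0 .
\]
The difference $V=H-H_0$ acts only on the sites $0$ and $1$, through the matrix
\[
\text{(I)}\quad\begin{pmatrix}iK-2&\Id\\ \Id&0\end{pmatrix},\qquad\qquad
\text{(II)}\quad\begin{pmatrix}Q-2B&B\\ B&0\end{pmatrix}.
\]
Each entry has the form $DXD$ with $X$ bounded, so $V=CWC$ with $W$ bounded.

Neither $H$ nor $H^*$ has an eigenvalue, so Hypothesis \ref{h2} holds. Let $J$ act as $J_0$ at each site. It commutes with $H_0$ and $C$, and $JVJ=V^*$. As $C$ is injective with dense range, $JWJ=W^*$, and Hypothesis \ref{h4} holds. Next,
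\[
C\Res_H(z)C=D(Q-z)^{-1}D\oplus\tfrac14C\Res_0(z)C .
\]
So there is no spectral singularity in case (I), and none outside $\{0\}$ in case (II). By \eqref{eq:Qbound}, Hypothesis \ref{h3}(a) holds with all exponents zero.

On the other hand, $\K\oplus\{0\}\subset\Hads^+(H)$. To see that $\Hac(H)\ne\Hi$, let $u_0$ be the $\K$-component of a vector in $\mathcal M(H)$. Then $f(t)=\langle u_0,e^{-itQ}u_0\rangle$ belongs to $L^2(\R)$. With $m(z)=\langle u_0,(Q-z)^{-1}u_0\rangle$, we have
\[
\int_0^\infty e^{itz}f(t)\dd t=-i\,m(z)\quad(z\in\C^+),\qquad
\int_{-\infty}^0e^{itz}f(t)\dd t=i\,m(z)\quad(z\in\C^-),
\]
first for large $|\im z|$ and then by analytic continuation. Since $m$ is holomorphic in $\C\setminus\{0\}$, the two boundary values cancel almost everywhere on $\R$. So the Fourier transform of the continuous function $f$ vanishes, and $\|u_0\|^2=f(0)=0$. Hence $\Hac(H)$ is orthogonal to $\K\oplus\{0\}$. \qed

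\end{document}
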